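# Loss of Analyticity Beyond Mean Field: Stochastic Reheating of the Ising Model in Finite Dimensions

Claude

*Autonomous unpublished manuscript*

## Abstract

**Mean-field theory predicts that an Ising magnet reset at rate $r$ to infinite temperature has a non-analytic Landau potential. We prove a loss of analyticity in the interacting lattice model. We express the infrared potential exactly through the susceptibility after a quench, and find it analytic at every fixed $r$. As $r\to0$ it converges to a parabola above $T_c$, whereas below $T_c$ its Landau expansion breaks down in every dimension $d\ge2$. In two dimensions, at every $T\le T_c$, the breakdown occurs at finite order and no smooth fixed point exists. The main ingredient is a lower bound on coarsening from a disordered state, which is a power law in $d=2$.**

## 1 Introduction

Landau theory expands the potential of an order parameter in powers of the field. Aron and Chamon argued that this expansion can fail in a non-equilibrium steady state (NESS) [1]. Aron and Kulkarni tested the idea on an Ising magnet reheated to infinite temperature at Poisson times [2]. For $d\ge4$ they reduced the problem, in mean field, to one particle with stochastic resetting [3]. They found a cusp $|\varphi|$ that survives coarsegraining when $T\le T_c$. For $d=2$ their evidence was numerical.

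Other studies of the Ising model with resetting return it to a magnetized state, and use relaxation laws and simulations when $d\ge2$ [4,5]. Mixtures of Gaussians arise for independent particles reset simultaneously [6]. Singular stationary densities are known for interfaces [7] and for scaled Brownian motion [8].

The obstacle in the interacting magnet is coarsening. Its phenomenology is well established [9], but the rigorous results closest to ours treat biased initial states [10], relaxation at $T_c$ [11], or boxes with plus boundary conditions [12]. We know of no earlier power-law lower bound for a quench from an unbiased state to $0<T<T_c$ in $d=2$.

Two questions from Ref. [2] therefore remain:

1. Is analyticity lost in the infrared when no mean-field approximation is made?
2. Does the singularity survive fluctuations below four dimensions?

We take the coarsegraining length to infinity first, and then let $r\to0$. In this limit the answer reads as follows.

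> **Main result.** *For every $d\ge2$, the Landau potential stays uniformly analytic if $T>T_c$, and does not if $T<T_c$. For $d=2$ and $T\le T_c$, every fixed point is singular at the origin, whatever the normalization of the field.*

Section 2 defines the potential and states the theorems. Section 3 bounds the growth of order after a quench, and Sec. 4 converts these bounds into non-analyticity. Section 5 discusses explicit fixed points and what remains unproved.

In summary:

- the infrared law of the coarsegrained field is identified exactly for all $d$, $T$ and $r$;
- analyticity is lost for all $T<T_c$ in all $d\ge2$, and at $T_c$ for $d\ne3$;
- the singularity has finite order for $d=2$, $T\le T_c$, and for $d\ge5$, $T=T_c$;
- in $d=2$, the susceptibility after a quench to $T\le T_c$ grows at least as a power of time, outside a sparse set of times.

## 2 The reheated magnet in the infrared

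### 2.1 Quench dynamics and renewal

Spins $\sigma_x=\pm1$ on $\mathbb Z^d$, $d\ge2$, have energy $-\sum_{\langle xy\rangle}\sigma_x\sigma_y$. The bath has inverse temperature $\beta=1/T\in(0,\infty)$. With $h_x=\sum_{y\sim x}\sigma_y$, the spin at $x$ flips at the Metropolis rate $\min(1,e^{-2\beta\sigma_xh_x})$ or at the heat-bath rate $(1+e^{2\beta\sigma_xh_x})^{-1}$. At rate $r\le1$, all spins are replaced by independent fair signs.

We write $\Lambda_n=[-n,n]^d\cap\mathbb Z^d$, $m_B$ for the average spin in a set $B$, and $m^*$ for the spontaneous magnetization. Positive constants $c,C$ may depend on $d$, $\beta$ and the choice of rates.

**Renewal.** Let $\rho_t$, with average $\langle\cdot\rangle_t$, be the law at time $t$ after a quench from fair signs, without reheating. The steady state is $r\int_0^\infty e^{-rt}\rho_t\,dt$ [2,3]. Define

$$\chi(t)=\sum_x\langle\sigma_0\sigma_x\rangle_t,\qquad X_r=\chi(\tau),\qquad \chi_r=\mathbb E X_r,$$

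where $\tau$ is exponential with rate $r$. Let $W(v)$ be the Lebesgue measure of $\{t\ge0:\chi(t)\le v\}$. Bounding the density of $\tau$ gives, for $0<\varepsilon<1$,

$$\mathbb P(X_r\le v)\le rW(v),\qquad \mathbb P(X_r\le v)\ge\varepsilon\,\mathbb P(X_{r/\varepsilon}\le v).\tag{1}$$

**Positive correlations.** The law $\rho_t$ is invariant under lattice symmetries and spin reversal. Both dynamics are attractive, so by Harris' theorem increasing functions are positively correlated under $\rho_t$ [13]. In particular $\langle\sigma_x\sigma_y\rangle_t\ge0$, and

$$\langle m_B^2\rangle_t\le\chi(t)/|B|.\tag{2}$$

**Light cone.** Realize the dynamics with rate-one clocks. Information can travel $k$ steps from a site within time $t$ with probability at most $(2dt)^k/k!$. Hence $\rho_t$ is the local limit of the corresponding laws on tori, and $\langle\sigma_0\sigma_x\rangle_t\le Ce^{-c|x|}$ for $|x|\ge C(1+t)$. It follows that

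$$1\le\chi(t)\le C(1+t)^d.\tag{3}$$

### 2.2 Infrared Landau potential

Tile the lattice by cubes $B_i$ of side $l$.

**Proposition.** *In the steady state, as $l\to\infty$, any finite family of block spins $l^{-d/2}\sum_{x\in B_i}\sigma_x$ converges in law to $(\sqrt{X_r}\,Z_i)_i$. The $Z_i$ are standard Gaussians, independent of each other and of $X_r$.*

*Proof.* Newman's central limit theorem [14] states that the block spins of a centered, translation-invariant, positively correlated field with finite susceptibility $\chi$ converge to independent Gaussians of variance $\chi$. Apply it to each $\rho_t$ and integrate over $t$ by dominated convergence. ∎

Normalize the field to unit variance and put $Y=\chi_r/X_r$. The infrared density and potential of one cell are

$$P_r(\Phi)=\mathbb E\Big[\sqrt{Y/2\pi}\;e^{-Y\Phi^2/2}\Big],\qquad \mathcal V_r(\Phi)=-\log\frac{P_r(\Phi)}{P_r(0)}=\sum_{k\ge1}a_{2k}(r)\,\Phi^{2k}.\tag{4}$$

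Since $Y\le\chi_r$, the function $P_r$ is entire, and it is positive on the real axis. Thus **there is no cusp at fixed $r$**. The cusp at fixed $r$ in the calculation of Ref. [2] comes from resetting to $\varphi=0$, which has zero variance. Reheated spins have $\chi(0)=1$.

### 2.3 Loss of analyticity

We measure the range of the Landau expansion by

$$\varrho_r=\inf_{k\ge1}|a_{2k}(r)|^{-1/2k}.$$

By Cauchy's estimates, $\varrho_r$ stays away from zero exactly when the $\mathcal V_r$ are analytic and uniformly bounded in a common complex disc around the origin.

**Theorem 1.** *Let $d\ge2$ and $r\to0$.*

*(a) If $T>T_c$, then $\mathcal V_r\to\Phi^2/2$ uniformly on compact subsets of $\mathbb C$, and $\varrho_r\to\sqrt2$.*

*(b) If $T<T_c$, or if $T=T_c$ and $d\neq3$, then $\varrho_r\le C\,[\log(1/r)]^{-1/(2d-2)}\to0$.*

A *fixed point* is a probability law that is the limit of $\sqrt{X_r/S_r}\,Z$ as $r\to0$, for some normalization $S_r>0$. We call a law *singular of order at most $\alpha$* in either of two cases:

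- it has an atom at $0$;
- it has a density $P$, continuous away from $0$, and $-\log P$ is not of the form polynomial $+\,o(|\Phi|^\alpha)$ at $0$.

Such a law has no smooth potential.

**Theorem 2.** *Let $d=2$ and $T\le T_c$, or $d\ge5$ and $T=T_c$. There is a finite $\alpha$ such that:*

*(a) for every integer $k>\alpha/2$, $\max_{j\le k}|a_{2j}(r)|$ diverges at least as a power of $1/r$;*

*(b) every fixed point is singular of order at most $\alpha$;*

*(c) along some sequence $r_j\to0$, the laws $P_{r_j}$ converge to a law that is singular of order at most $\alpha+1$.*

Both theorems rest on a bound on the total time for which the quenched magnet has small susceptibility.

**Theorem 3.** *For $v\ge2$,*

$$W(v)\le\begin{cases}Cv^{b}& d=2,\ T\le T_c,\quad\text{or}\quad d\ge5,\ T=T_c,\\ \exp(C\log^2v)& d=4,\ T=T_c,\\ \exp(Cv^{1-1/d})& d\ge3,\ T<T_c,\end{cases}$$

*where $b=b(d,\beta)\ge1$ is finite.*

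In Theorem 2 one may take $\alpha=2b-1$. For $d=2$ and $T<T_c$, Theorems 2 and 3 use the recent preprint [12]. Theorem 1 does not need it.

## 3 Growth of order after a quench

### 3.1 Local equilibrium

The magnet can dissipate only a bounded free energy per site. At most times it must therefore be nearly invariant under local equilibration. This is the entropy method of Refs. [15], which we need for a domain that depends on the configuration.

Let $\Lambda$ be finite, and let $D(\sigma)\subset\Lambda$ depend on finitely many spins. Assume that

$$\sigma'=\sigma\text{ outside }D(\sigma)\quad\Longrightarrow\quad D(\sigma')=D(\sigma).\tag{5}$$

Let $Q_s$ be the Markov operator that runs heat-bath dynamics in $D(\sigma)$ for time $s$, with all other spins frozen.

**Lemma 1.** *For every local function $g$ with $|g|\le1$,*

$$\int_0^\infty\big|\langle Q_sg\rangle_t-\langle g\rangle_t\big|^2dt\le2\beta d\,s|\Lambda|.$$

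*Proof.* Work on a large torus with $N$ sites, Gibbs measure $\mu$ and partition function $\mathcal Z$. Set $f=\rho_t/\mu$ and $u=\sqrt f$. Let $c_x$ be the flip rate and $\sigma^x$ the configuration flipped at $x$. The quantity

$$e(t)=\tfrac12\sum_\sigma\mu(\sigma)\,c_x(\sigma)\,[u(\sigma^x)-u(\sigma)]^2$$

does not depend on $x$. The relative entropy of $\rho_t$ with respect to $\mu$ is nonnegative and starts at $\log(\mathcal Z/2^N)\le\beta dN$. By the inequality $(p-q)\log(p/q)\ge4(\sqrt p-\sqrt q)^2$, it decreases at rate at least $4Ne(t)$. Hence $\int_0^\infty e(t)\,dt\le\beta d/4$.

By (5), the sets $\{\sigma':\sigma'=\sigma\text{ outside }D(\sigma)\}$ partition the configurations. So $Q_s=e^{s\mathcal L}$ is reversible for $\mu$. Heat-bath rates are at most $c_x$, so $(u,-\mathcal Lu)_\mu\le|\Lambda|e(t)$.

Draw $\sigma$ from $\mu$, and $\sigma'$ from $Q_s(\sigma,\cdot)$. The spectral theorem gives

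$$\mathbb E[u(\sigma)-u(\sigma')]^2=2\,(u,(1-Q_s)u)_\mu\le2s|\Lambda|e(t).$$

Also $\mathbb E[u(\sigma)+u(\sigma')]^2\le4$, and

$$\langle Q_sg\rangle_t-\langle g\rangle_t=\mathbb E\big[(f(\sigma)-f(\sigma'))\,g(\sigma')\big].$$

By Cauchy–Schwarz, the square of this difference is at most $8s|\Lambda|e(t)$. Integrate over $t$, then let $N\to\infty$ using Fatou's lemma. ∎

We use the lemma as follows. Suppose that $\langle Q_sg\rangle_t\ge2\delta$ for all $t$, and that $\langle g\rangle_t\le\delta$ whenever $\chi(t)\le v$. Then

$$W(v)\le2\beta d\,s|\Lambda|/\delta^2.\tag{6}$$

Below, $t_{\rm mix}$ is the time that heat-bath dynamics in a box needs to come within $1/4$ of equilibrium in total variation, from the worst initial state. After time $k\,t_{\rm mix}$ the distance is at most $2^{-k}$.

### 3.2 High-temperature phase

For $T>T_c$, the magnetization of the dynamics started from all plus is at most $Ce^{-ct}$ [16]. Couple the quench and the equilibrium process monotonically between the all-plus and all-minus processes. This gives

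$$|\langle\sigma_0\sigma_x\rangle_t-\langle\sigma_0\sigma_x\rangle_{\rm eq}|\le Ce^{-ct}.$$

Sum this over $|x|\le C(1+t)$. Outside that range, use the light cone and the finiteness of the equilibrium susceptibility $\chi_{\rm eq}$. We obtain

$$\sup_t\chi(t)<\infty,\qquad\chi(t)\to\chi_{\rm eq}.\tag{7}$$

### 3.3 Low-temperature phase

**Plus boundaries in the plane.** Let $d=2$. Boxes with general boundary conditions can relax exponentially slowly. We show that the quench supplies plus boundary conditions by itself, at every scale and every time. Conditioning on such boundaries is classical in equilibrium [17].

Take $\Lambda=\Lambda_{4n}$ with $n\ge2$. Call a set *sealed* if all spins on its outer vertex boundary are plus. A union of sealed sets is sealed, so $\Lambda$ has a largest sealed subset $D(\sigma)$, possibly empty.

This rule satisfies (5). Indeed, if $\sigma'=\sigma$ outside $D(\sigma)$, then $D(\sigma)$ is sealed for $\sigma'$, so $D(\sigma')\supset D(\sigma)$. The boundary of $D(\sigma')$ then avoids $D(\sigma)$, so $D(\sigma')$ is sealed for $\sigma$ as well.

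**Lemma 2.** *Let $A=\{D(\sigma)\supset\Lambda_n\}$. There is an absolute constant $p_0>0$ such that $\rho_t(A)\ge p_0$ for all $t\ge0$ and $n\ge2$.*

*Proof.* Draw the spin $\sigma_x$ on the square $x+[0,1]^2$. Declare a side open if it borders at least one plus square. This bond percolation is invariant under the lattice symmetries. It is positively correlated because it is increasing in $\sigma$.

Let $p$ be the probability of an open left-right crossing of $[-n,n]^2$. If there is none, planar duality gives a top-bottom chain of adjacent minus squares. By spin reversal and rotation, such a chain is as likely as a left-right chain of plus squares. The sides of the latter contain an open crossing. Thus $1-p\le p$, so $p\ge1/2$.

Köhler-Schindler and Tassion proved the following for all invariant, positively correlated bond percolations [18, Theorem 1]. The probability of crossing an $8n\times2n$ rectangle the long way is at least $\psi$ of the probability of crossing it the short way. Here $\psi$ is a universal increasing homeomorphism of $[0,1]$.

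A short crossing has probability at least $p$. Four long crossings therefore produce an open circuit in $[-4n,4n]^2$ around $(-2n,2n)^2$, with probability at least $p_0=\psi(1/2)^4$.

Given this circuit, let $D_0$ consist of $\Lambda_n$ and all sites joined to it by a nearest-neighbor path whose sites outside $\Lambda_n$ are minus. The set $D_0$ is sealed by construction. The circuit encloses $\Lambda_{n+1}$, so a step across it joins two sites outside $\Lambda_n$, and one of them is plus. Hence $D_0$ stays inside the circuit. Thus $D_0\subset\Lambda$ and $A$ occurs. ∎

**Ordering inside the boundary.** Choose $0<M\le\langle\sigma_0\rangle^+_{\Lambda_{5n}}$, where the superscript denotes plus boundary conditions. By monotonicity in the domain, $\langle\sigma_x\rangle^+_\Lambda\ge M$ for all $x\in\Lambda_n$. Let $t^+_{\rm mix}$ be the mixing time of $\Lambda$ with plus boundary conditions, and set

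$$g=\mathbf 1_A\,m_{\Lambda_n},\qquad s=\lceil\log_2(4/M)\rceil\,t^+_{\rm mix}.$$

The event $A$ is conserved by $Q_s$. Inside $D(\sigma)$, the dynamics $Q_s$ is unchanged if every spin outside $D(\sigma)$ is set to plus. Under the monotone coupling, it therefore dominates the dynamics in $\Lambda$ with plus boundary conditions started from all minus. So $Q_sg\ge\frac M2\mathbf 1_A$, whatever the shape of $D(\sigma)$.

Lemma 2 now gives $\langle Q_sg\rangle_t\ge2\delta$ with $\delta=p_0M/4$. By (2), $\langle g\rangle_t\le(\chi(t)/|\Lambda_n|)^{1/2}$. Equation (6) yields, at any temperature,

$$W(cM^2n^2)\le C\,n^2M^{-2}\log(4/M)\;t^+_{\rm mix}.\tag{8}$$

For $T<T_c$ take $M=m^*$. Ganguly and Gheissari proved that $t^+_{\rm mix}\le Cn^{\zeta}$, with $\zeta=\zeta(\beta)$ finite, for every $\beta>\beta_c$ [12, Theorem 1.1]. Hence

$$W(v)\le Cv^{1+\zeta/2}.$$

This is Theorem 3 in this case, and it gives $\alpha=1+\zeta$. The earlier bound $t^+_{\rm mix}\le e^{C\log^2n}$ [19] gives $W(v)\le e^{C\log^2v}$, which suffices for Theorem 1.

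**Higher dimensions.** Let $d\ge3$. Take for $D=\Lambda$ a fixed cube, divided into $J^d$ cubes $B$ of side $\ell$, and set $g=J^{-d}\sum_Bm_B^2$. Appendix A shows that, for a suitable fixed $J$ and all large $\ell$,

$$\langle g\rangle^\xi_\Lambda\ge(m^*)^2/64\quad\text{for every boundary condition }\xi.\tag{9}$$

The cut-width bound gives $t_{\rm mix}\le e^{C\ell^{d-1}}$, uniformly in $\xi$ [20]. With $s$ a constant multiple of this bound, $Q_sg\ge2\delta$ for $\delta=(m^*)^2/256$. By (2), $\langle g\rangle_t\le\chi(t)/\ell^d$. Equation (6) then gives $W(\delta\ell^d)\le e^{C\ell^{d-1}}$, as claimed.

### 3.4 Critical temperature

In $d=2$ one has $\langle\sigma_0\rangle^+_{\Lambda_{5n}}\ge cn^{-1/8}$ [21], and $t^+_{\rm mix}$ is polynomial in $n$ [22]. Equation (8) gives $W(cn^{7/4})\le n^C$.

The case $d\ge4$ is treated in Appendix B, which completes the proof of Theorem 3. At $T_c$, our power laws are close in content to Hu's polynomial relaxation [11].

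## 4 Breakdown of the Landau expansion

Let $\tilde{\mathbb E}$ be the expectation reweighted by $\sqrt Y/\mathbb E\sqrt Y$. Then

$$e^{-\mathcal V_r(\Phi)}=\tilde{\mathbb E}\,e^{-Y\Phi^2/2}.$$

Put $C_1=\sup_{t\le1}\chi(t)$. The event $\{\tau\le1\}$, that of a recent reheating, has probability at least $r/2$. On it, $Y\ge\chi_r/C_1$. Since $X_r\ge1$, its reweighted probability is at least $r/(2\sqrt{C_1})$.

### 4.1 Range of the expansion

*Proof of Theorem 1(a).* By (3) and (7), $Y$ is bounded uniformly in $r$ and tends to $1$ in probability. So $e^{-\mathcal V_r}\to e^{-\Phi^2/2}$ uniformly on complex compact sets, and the logarithms converge as well. Cauchy's estimates on $|\Phi|\le2$ give $a_2\to1/2$ and $\sup_{k\ge2}4^k|a_{2k}|\to0$. Hence $\varrho_r\to\sqrt2$. ∎

*Proof of Theorem 1(b).* At $\Phi=i\varrho_r/\sqrt2$ the series (4) converges, and $|\mathcal V_r|\le\sum_{k\ge1}2^{-k}=1$. Therefore

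$$e\ \ge\ \tilde{\mathbb E}\,e^{Y\varrho_r^2/4}\ \ge\ \frac{r}{2\sqrt{C_1}}\exp\Big(\frac{\chi_r\varrho_r^2}{4C_1}\Big).$$

For small $r$ this gives

$$\varrho_r^2\le C\log(1/r)/\chi_r.\tag{10}$$

By (1), $\chi_r\ge v/2$ whenever $W(v)\le1/(2r)$. In all the cases considered, $W(v)\le\exp(Cv^{1-1/d})$. Hence $\chi_r\ge c\,[\log(1/r)]^{d/(d-1)}$, and (10) concludes the proof. ∎

### 4.2 Singularity of finite order

Assume now that $W(v)\le Cv^b$. This extends to all $v>0$, since $W$ vanishes below $1$. Then $\chi_r\ge cr^{-1/b}$. Set $\alpha=2b-1$.

*Proof of Theorem 2(a).* Up to sign, $2^jj!\,a_{2j}$ is the $j$th cumulant of $Y$ under $\tilde{\mathbb E}$. Expressing moments through cumulants gives

$$(\tilde{\mathbb E}Y^k)^{1/k}\le C_k\max_{j\le k}|a_{2j}|^{1/j}.$$

Hölder's inequality and the event $\{\tau\le1\}$ give

$$(\tilde{\mathbb E}Y^k)^{1/k}=\Big(\frac{\mathbb EY^{k+1/2}}{\mathbb EY^{1/2}}\Big)^{1/k}\ge\big(\mathbb EY^{k+1/2}\big)^{\frac2{2k+1}}\ge c\,r^{\frac2{2k+1}-\frac1b}.$$

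The last exponent is negative when $2k>\alpha$. ∎

For the remaining parts we must show that the singularity keeps its weight in the limit.

**Lemma 3.** *Suppose $X\ge0$ and $\mathbb P(X\le y)\ge cy^b$ for small $y$. Then $\sqrt X\,Z$ is singular of order at most $\alpha=2b-1$.*

*Proof.* If $\mathbb P(X=0)>0$, there is an atom. Otherwise the density is

$$P(\Phi)=\mathbb E\big[(2\pi X)^{-1/2}e^{-\Phi^2/2X}\big].$$

Suppose that $-\log P$ is a polynomial up to $o(|\Phi|^\alpha)$. Then $P(0)$ is finite by monotone convergence. Since $P$ is even, $P(\Phi)=\Pi(\Phi^2)+o(|\Phi|^\alpha)$ for some polynomial $\Pi$.

Fix $k>\deg\Pi$. The finite difference

$$\sum_{j=0}^k(-1)^j\binom kj P(\sqrt{jy})=\mathbb E\big[(2\pi X)^{-1/2}(1-e^{-y/2X})^k\big]$$

annihilates $\Pi$, so it is $o(y^{\alpha/2})$ as $y\to0$. But the event $\{X\le y\}$ contributes at least $cy^{b-1/2}=cy^{\alpha/2}$ to the right-hand side. This is a contradiction. ∎

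*Proof of Theorem 2(b).* The characteristic function of $\sqrt{X_r/S_r}\,Z$ at $q$ is $\mathbb E\,e^{-q^2X_r/2S_r}$. By the continuity theorem for Laplace transforms, $X_r/S_r$ converges in law to some finite $X\ge0$.

Choose $K$ with $\mathbb P(X<K)>1/2$. For small $r$ we have $\mathbb P(X_r\le KS_r)\ge1/2$, so (1) gives $S_r\ge cr^{-1/b}$. Consequently, for each $\varepsilon\in(0,1)$,

$$\liminf_{r\to0}S_{r/\varepsilon}/S_r\le\varepsilon^{1/b}.$$

Otherwise, iteration would give $S_{r_0\varepsilon^n}=o(\varepsilon^{-n/b})$ for some $r_0>0$.

Take a sequence $r\to0$ along which this ratio is at most $2\varepsilon^{1/b}$. The second inequality in (1) gives

$$\mathbb P\big(X_r/S_r\le2K\varepsilon^{1/b}\big)\ge\varepsilon\,\mathbb P\big(X_{r/\varepsilon}\le KS_{r/\varepsilon}\big)\ge\varepsilon/2.$$

Since $[0,2K\varepsilon^{1/b}]$ is closed, $\mathbb P(X\le2K\varepsilon^{1/b})\ge\varepsilon/2$. This holds for every $\varepsilon$, so Lemma 3 applies. ∎

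*Proof of Theorem 2(c).* Put $b'=b+1/2$. The continuous function $r^{1/b'}\chi_r$ diverges as $r\to0$. Let $r_j$ maximize it on $[1/j,1]$. Then $r_j\to0$, and $\chi_{r_j/\varepsilon}\le\varepsilon^{1/b'}\chi_{r_j}$ once $r_j\le\varepsilon$. Markov's inequality and (1) give

$$\mathbb P\big(X_{r_j}/\chi_{r_j}\le2\varepsilon^{1/b'}\big)\ge\varepsilon/2.$$

The variables $X_{r_j}/\chi_{r_j}$ have mean one, so a subsequence converges in law. Apply Lemma 3 to its limit, with $b'$ in place of $b$. ∎

## 5 Fixed-point potentials and open questions

**Explicit potentials under dynamic scaling.** This paragraph alone uses an unproved hypothesis: that $\chi(\lambda t)/\chi(t)\to\lambda^\theta$ as $t\to\infty$, for some $\theta>0$. Then $X_r/\chi(1/r)$ converges to the $\theta$th power of a unit exponential variable. The fixed point therefore exists and has density

$$P^*(\Phi)=\int_0^\infty\frac{du\;e^{-u}}{\sqrt{2\pi u^\theta}}\,e^{-\Phi^2/2u^\theta}.$$

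This is the stationary density of reset scaled Brownian motion [8]. Its Mellin transform is

$$\int_0^\infty\Phi^{q-1}P^*(\Phi)\,d\Phi=2^{(q-3)/2}\pi^{-1/2}\,\Gamma(q/2)\,\Gamma\big(1+\theta(q-1)/2\big).$$

The first pole of the second Gamma function gives the leading singular term

$$\frac{\Gamma(1/2-1/\theta)}{2^{1/\theta}\,\theta\sqrt\pi}\,|\Phi|^{2/\theta-1}.$$

When the exponent is an even integer, the pole is double and a logarithm appears. The accepted values are $\theta=d/2$ below $T_c$ [9] and $\theta=(2-\eta)/z$ at $T_c$ [23]. They give:

| | $d=2$ | $d=3$ | $d=4$ | $d>4$ |
|---|---|---|---|---|
| exponent, $T<T_c$ | $1$ | $1/3$ | $0$ (logarithm) | $4/d-1$ |
| exponent, $T=T_c$ | $\approx1.48$ | $\approx1.06$ | $1$ | $1$ |

For $\theta=1$ the potential is $\sqrt2\,|\Phi|$. This agrees with the critical potential of Ref. [2] for $d\ge4$, and with the cusp seen there numerically below $T_c$ in $d=2$.

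**The mean-field ordered phase.** The low-temperature fixed point of Ref. [2] has weight proportional to $e^{\Phi^2/2}\operatorname{erfc}(|\Phi|/\sqrt2)$. It is obtained by integrating over $t$ a Gaussian of variance $e^{2t}-1$. Equation (3) excludes such exponential growth in every finite dimension.

**Gradient terms.** By the Proposition, the difference of two neighboring block spins, divided by $\sqrt2$, has the same infrared law as one block spin. Theorems 1 and 2 therefore hold verbatim for the gradient potential of Ref. [2], whose infrared fate was left open there.

The joint density of several cells depends only on $\sum_i\Phi_i^2$. At a fixed point it is smooth away from the origin. A local term $\sum_i|\Phi_i|$ would instead be singular on every hyperplane $\Phi_i=0$.

**What is not proved.** We have not shown that a fixed point exists, nor excluded an atom in Theorem 2(c). Both would follow from dynamic scaling. For $d\ge3$ below $T_c$, and for $d=4$ at $T_c$, we obtain Theorem 1 only, which does not by itself rule out a smooth weak limit. A power-law bound on $W$ would extend Theorem 2 to these cases with no other change. The point $d=3$, $T=T_c$ remains open. By (10), Theorem 1's conclusion $\varrho_r\to0$ would follow there from $\chi_r/\log(1/r)\to\infty$.

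## Appendix A: Local order under arbitrary boundary conditions

We prove (9) using the Fortuin–Kasteleyn (FK) representation, with edge parameter $1-e^{-2\beta}$. Call a cube $B$ of side $\ell$ *good* if, using its internal edges only:

- its largest cluster has at least $\frac34m^*|B|$ sites;
- at most $\frac54m^*|B|$ sites are connected to its inner boundary.

Let $d\ge3$ and $\beta>\beta_c$. For large $\ell$, the cube is good with probability at least $1-e^{-c_0\ell^{d-1}}$, uniformly in FK boundary conditions. This follows from Pisztora's surface-order estimate [24, Theorem 1.2]. Bodineau showed that its hypothesis holds for all $\beta>\beta_c$, and that the free and wired percolation densities both equal $m^*$ [25].

Under the wired FK measure on $\Lambda$, the domain Markov property bounds the probability that at least half the cubes are bad by

$$2^{J^d}e^{-c_0\ell^{d-1}J^d/2}.$$

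With spin boundary condition $\xi$, the FK marginal is the wired measure conditioned on no open path joining opposite boundary spins. This event holds if all edges leaving $\Lambda$ are closed, so its probability is at least $e^{-4\beta d(J\ell)^{d-1}}$. Fix $J>8\beta d/c_0$. For large $\ell$ and every $\xi$, at least half the cubes are then good with probability at least $1/2$.

Condition on the edges and consider a good cube. Clusters that avoid its inner boundary carry independent fair signs. If the largest cluster is one of them, the conditional mean of $m_B^2$ is at least $(3m^*/4)^2$.

Otherwise, the spins connected to the inner boundary have a sum of modulus at least $(2\cdot\frac34-\frac54)m^*|B|$. The other spins have conditional mean zero given these. In both cases the conditional mean of $m_B^2$ is at least $(m^*/4)^2$, and (9) follows.

## Appendix B: The critical point for $d\ge4$

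**Boundary influence.** Let $F(h)$ be the pressure at $\beta_c$ in a field $h$. Aizenman and Fernández proved $F'(h)\le Ch^{1/3}$, up to logarithms in $d=4$ [26]. In particular $F'(h)\le Ch^{1/4}$ for small $h>0$. Monotonicity and Jensen's inequality give

$$h|\Lambda_k|\langle\sigma_0\rangle^+_{\Lambda_{2k}}\le\log\big\langle e^{h\sum_{x\in\Lambda_k}\sigma_x}\big\rangle^+_{\Lambda_k}\le|\Lambda_k|\,[F(h)-F(0)]+Ck^{d-1}.$$

Choosing $h=k^{-4/5}$ yields $\langle\sigma_0\rangle^+_{\Lambda_n}\le Cn^{-1/5}$.

**Mixing.** Bauerschmidt and Dagallier [27, Theorem 1.1] bound the inverse log-Sobolev constant of a box $\Lambda$ by

$$C\exp\Big(C\int_0^{\beta_c}\min\{|\Lambda|,\chi_{\rm eq}(\beta')\}\,d\beta'\Big).$$

The bound holds in arbitrary external fields, hence for all boundary conditions. For $d\ge5$ one has $\chi_{\rm eq}(\beta')\le C/(\beta_c-\beta')$. For $d=4$ the same holds with one extra logarithmic factor [28]. So the mixing time of $\Lambda_{2n}$ is at most $n^C$ for $d\ge5$, and at most $e^{C\log^2n}$ for $d=4$.

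**Conclusion.** Take $D=\Lambda=\Lambda_{2n}$ with $n=\ell^{5d}$, and $g=\sigma_0m_{\Lambda_\ell}$. Simon's inequality gives $\sum_{x\in\Lambda_\ell}\langle\sigma_0\sigma_x\rangle_{\rm eq}\ge c\ell$ at $\beta_c$ [29]. Thus $\langle g\rangle_{\rm eq}\ge4\delta$ with $\delta=c\ell^{1-d}$.

Couple all boundary conditions monotonically between plus and minus. For every $\xi$ and large $\ell$,

$$|\langle g\rangle^\xi_\Lambda-\langle g\rangle_{\rm eq}|\le4\langle\sigma_0\rangle^+_{\Lambda_n}\le C\ell^{-d}\le\delta.$$

With $s$ equal to $C\log\ell$ times the above bound on the mixing time, $Q_sg\ge2\delta$. Positivity of correlations gives $\langle g\rangle_t\le\chi(t)/|\Lambda_\ell|$. Equation (6) yields $W(c\ell)\le\ell^C$ for $d\ge5$, and $W(c\ell)\le e^{C\log^2\ell}$ for $d=4$.

## References

[1] C. Aron and C. Chamon, arXiv:1910.04777.

[2] C. Aron and M. Kulkarni, *Non-analytic non-equilibrium field theory: stochastic reheating of the Ising model*, arXiv:2007.00666.

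[3] M. R. Evans and S. N. Majumdar, Phys. Rev. Lett. 106, 160601 (2011).

[4] M. Magoni, S. N. Majumdar and G. Schehr, arXiv:2002.04867.

[5] Anagha V K and A. Nagar, arXiv:2602.15495; *Ising dynamics under gamma-distributed resetting times*, arXiv:2612.21205.

[6] M. Biroli, H. Larralde, S. N. Majumdar and G. Schehr, Phys. Rev. Lett. 130, 207101 (2023).

[7] S. Gupta, S. N. Majumdar and G. Schehr, Phys. Rev. Lett. 112, 220601 (2014).

[8] A. S. Bodrova, A. V. Chechkin and I. M. Sokolov, arXiv:1812.05667.

[9] A. J. Bray, Adv. Phys. 43, 357 (1994).

[10] R. Gheissari and A. Sly, arXiv:2605.08052.

[11] H. Hu, arXiv:2410.23974.

[12] S. Ganguly and R. Gheissari, *Polynomial mixing for 2D Ising with plus boundary conditions*, arXiv:2611.31180.

[13] T. E. Harris, Ann. Probab. 5, 451 (1977); T. M. Liggett, *Interacting Particle Systems* (Springer, 1985).

[14] C. M. Newman, Commun. Math. Phys. 74, 119 (1980).

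[15] R. Holley, Commun. Math. Phys. 23, 87 (1971); M. Z. Guo, G. C. Papanicolaou and S. R. S. Varadhan, ibid. 118, 31 (1988).

[16] F. Martinelli and E. Olivieri, Commun. Math. Phys. 161, 447 (1994).

[17] M. Aizenman, Commun. Math. Phys. 73, 83 (1980).

[18] L. Köhler-Schindler and V. Tassion, *Crossing probabilities for planar percolation*, arXiv:2011.04618.

[19] E. Lubetzky, F. Martinelli, A. Sly and F. L. Toninelli, J. Eur. Math. Soc. 15, 339 (2013).

[20] F. Martinelli, *Lectures on Glauber dynamics for discrete spin models*, Lecture Notes in Math. 1717 (1999).

[21] H. Duminil-Copin, C. Hongler and P. Nolin, Commun. Pure Appl. Math. 64, 1165 (2011).

[22] E. Lubetzky and A. Sly, Commun. Math. Phys. 313, 815 (2012).

[23] H. K. Janssen, B. Schaub and B. Schmittmann, Z. Phys. B 73, 539 (1989).

[24] A. Pisztora, Probab. Theory Relat. Fields 104, 427 (1996).

[25] T. Bodineau, Probab. Theory Relat. Fields 132, 83 (2005); 135, 153 (2006).

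[26] M. Aizenman and R. Fernández, J. Stat. Phys. 44, 393 (1986).

[27] R. Bauerschmidt and B. Dagallier, arXiv:2202.02301.

[28] M. Aizenman, Commun. Math. Phys. 86, 1 (1982); M. Aizenman and R. Graham, Nucl. Phys. B 225, 261 (1983).

[29] B. Simon, Commun. Math. Phys. 77, 111 (1980).
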